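\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumitem, tikz}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\slope}{\mathrm{slope}}
\newcommand{\cut}{\backslash\!\backslash}

\begin{document}

\title[Horizontal Goodman surgery via a planar surface]{Almost equivalence under horizontal Goodman surgery via an embedded planar surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

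\begin{abstract}
We give a shorter proof of Tsang's theorem that horizontal Goodman surgery does not change the almost equivalence class of a transitive pseudo-Anosov flow.
We place the surgery curve on an embedded planar surface bounded by closed orbits.
After a Dehn filling, the curve is parallel to the boundary of this surface, so the Dehn twist along it can be undone by an isotopy.
The theorem then follows from the uniqueness of pseudo-Anosov representatives of mapping classes.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \textbf{pseudo-Anosov flow} on a closed oriented $3$-manifold is a flow which, outside finitely many singular orbits, shrinks a \textbf{stable} line bundle $E^s$ and stretches an \textbf{unstable} line bundle $E^u$. Goodman \cite{Goo83} built new Anosov flows from old ones by inserting a Dehn twist along a transverse annulus next to a closed orbit. Tsang \cite{Tsa24a} worked out a version of her operation in which the annulus need not follow any closed orbit.

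The core of the annulus is a curve of the following kind. The \textbf{slope} of a tangent line is the ratio of its $E^s$-component to its $E^u$-component, with a sign determined by the orientation of the manifold. A \textbf{horizontal surgery curve} for a flow $\phi^t$ is a smooth embedded closed curve $c$ that misses the singular orbits, is transverse to the stable and unstable foliations, and is \textbf{steady}:
\[
|\slope(d\phi^t(Tc|_x))| < |\slope(Tc|_y)| \quad \text{whenever $x,y \in c$, $t>0$ and $y=\phi^t(x)$.}
\]
It is \textbf{positive} or \textbf{negative} according to the sign of the slope of $Tc$.

\begin{constr}[{\cite[Section 4]{Tsa24a}}] \label{constr:surgery}
Let $c$ be a positive/negative horizontal surgery curve for a pseudo-Anosov flow $\phi^t$, and let $n$ be a positive/negative integer, respectively. Then $c$ is an interior leaf of a foliation of a transverse annulus $A$ by horizontal surgery curves. Cutting along $A$ and regluing by a suitable $n$-fold Dehn twist $\sigma$ gives a pseudo-Anosov flow $\phi^t_{\frac1n}(c)$. One may choose $\sigma$ with support in any neighborhood of any interior leaf, and the orbit equivalence class of $\phi^t_{\frac1n}(c)$ does not depend on the choice.
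\end{constr}

This operation is called \textbf{horizontal Goodman surgery}.

\begin{defn}
Two flows are \textbf{almost equivalent} if, after finitely many closed orbits are removed from each, there is a homeomorphism carrying the oriented orbits of one to those of the other.
\end{defn}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Tsa24a}.

\begin{thm}[Tsang] \label{thm:main}
Suppose $\phi^t$ is a transitive pseudo-Anosov flow on a closed oriented $3$-manifold $M$, $c$ is a positive/negative horizontal surgery curve, and $n$ is a positive/negative integer, respectively. Then $\phi^t$ and $\phi^t_{\frac1n}(c)$ are almost equivalent.
\end{thm}

The theorem bears on the conjecture of Christy, Fried and Ghys that all transitive Anosov flows with orientable foliations are almost equivalent. See \cite{Tsa24b} for applications and \cite{BST26} for the present state of the conjecture.

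Construction \ref{constr:surgery} defines the flow that appears in Theorem \ref{thm:main}, and it is the only result of \cite{Tsa24a} that we use.

\subsection{Sketch of proof of Theorem \ref{thm:main}}

A Dehn twist along a boundary parallel curve is isotopic to the identity if the boundary is allowed to rotate. We reduce the theorem to this fact.
\begin{itemize}
\item We cover $c$ by a chain of small rectangles, each having first return maps to itself that miss the whole chain in between. Steadiness controls the early returns and expansion controls the late ones.
\item From these maps we build an \emph{embedded} planar surface $P \supset c$ bounded by closed orbits. We drill out some closed orbits and Dehn fill along all but one of the circles of $\partial P$ on one side of $c$. Then $c$ is boundary parallel in the capped-off surface, so the surgery does not change the filled manifold.
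\item A cohomology class on this manifold is dual to a cross-section of each of the two flows. The two pseudo-Anosov return maps are therefore isotopic, hence conjugate.
\end{itemize}

\subsection{Relation with earlier work}

The proof in \cite{Tsa24a} is the only earlier one that we know. It uses a `sawtooth' along $c$ with closed orbits at its troughs, and surgery on these orbits makes $c$ homotopic to a closed orbit. We keep this idea: the zigzags in Section \ref{subsec:surfaces} are a variant of the sawtooth.

The homotopy in \cite{Tsa24a} passes through curves with corners and self-intersections, and the surgered flow is followed all along it. This takes a theory of surgery on piecewise smooth curves, structural stability along the homotopy, an eight-step local move at each self-intersection, and Shannon's theorem \cite{Sha20} comparing the surgeries of Goodman and Fried. None of these steps occurs here, because our surface is embedded and we never construct an intermediate flow. The work that replaces them is Section \ref{sec:returns}.

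Several other ideas are borrowed. Building surfaces from polygons and flow bands, and adding them to a cross-section, goes back to Fried \cite{Fri83}; our surfaces $P_i$ are his pairs of pants. For suspensions of torus automorphisms, Minakawa and Dehornoy--Shannon \cite{DS19} remove a Dehn twist from the monodromy by adding such a pair of pants to a fiber. Shannon's theorem is also proved by comparing return maps. Lemma \ref{lemma:growth} is a simple case of the growth lemmas familiar from billiards \cite{CM06}, and orbits that avoid a given set have long been studied, for instance in \cite{Urb91}.

\subsection*{Outline of paper}

Section \ref{sec:prelim} states the classical results that we quote. Section \ref{sec:returns} constructs the return maps, and Section \ref{sec:almostequiv} proves Theorem \ref{thm:main}. Section \ref{sec:questions} contains some closing remarks.

\subsection*{Notational conventions}
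\begin{itemize}
\item $M$ is a closed connected oriented $3$-manifold, and $|\cdot|$ denotes length.
\item $X \cut S$ is the compact manifold obtained by cutting $X$ along a surface $S$.
\item If $F$ is a map to $\R/\Z$, then $\Delta F$ along a path is the increment of a real lift of $F$ along that path.
\item Constants implied by $O(\cdot)$ depend only on the flow, its metric, the parametrized curve $c$, and the annulus $A$.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection{Pseudo-Anosov flows}

We use the same definition of a pseudo-Anosov flow as \cite{Tsa24a}. In particular $M$ carries a path metric and $\phi^t$ is continuous. Off the union $\sing(\phi^t)$ of the singular orbits, the metric is Riemannian, the flow is smooth, and there is a continuous invariant splitting $TM=E^s \oplus T\phi \oplus E^u$.

An \textbf{unstable arc} is a compact $C^1$ arc in $M \setminus \sing(\phi^t)$ tangent to $E^u$, and a \textbf{stable arc} is one tangent to $E^s$. There are $C,\lambda>1$ such that, for every unstable arc $U$, stable arc $V$, and $t \geq 0$,
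\begin{equation} \label{eq:hyp}
|\phi^{-t}(U)| \leq C\lambda^{-t}|U|, \qquad |\phi^{t}(V)| \leq C\lambda^{-t}|V|.
\end{equation}

We need three standard facts, for which \cite{Mos92} and \cite{BM25} are general references.
\begin{enumerate}[label=(F\arabic*)]
\item Every unstable arc has a subarc that meets no orbit twice. (Take a short subarc missing the closed orbit of its leaf, if there is one.)
\item If $\phi^t$ is transitive, then for every unstable arc $U$ and stable arc $V$, some forward orbit segment runs from the interior of $U$ to the interior of $V$.
\item A pseudo-Anosov flow on a connected manifold is transitive if and only if its closed orbits are dense.
\end{enumerate}

\subsection{Cross-sections}

Let $\mathcal{C}$ be a finite collection of nonsingular closed orbits. The \textbf{blow-up} $M_{\mathcal C}$ is obtained by replacing each point on these orbits with its circle of normal directions. It is a compact manifold with interior $M \setminus \mathcal{C}$, and the flow extends to it.

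A \textbf{cross-section} is a level set of a continuous map $M_{\mathcal C} \to \R/\Z$ that strictly increases along orbits. The manifold $M_{\mathcal C}$ is then the mapping torus of the first return map. The image of a cross-section in $M$ is known as a Birkhoff section.

\begin{thm}[Fried \cite{Fri83}, Brunella \cite{Bru95}] \label{thm:fried}
Let $\phi^t$ be a pseudo-Anosov flow on $M$.
\begin{enumerate}
\item If $\phi^t$ is transitive, then $M_{\mathcal D}$ has a cross-section for some finite collection $\mathcal D$ of nonsingular closed orbits.
\item Let $\Sigma$ be a connected cross-section in some $M_{\mathcal C}$, and collapse each circle of $\partial\Sigma$ to a point. Then the first return map becomes a pseudo-Anosov homeomorphism, with one-pronged singularities allowed at the new points. The number of prongs at such a point is the number of times the collapsed circle meets the stable half-leaves of the corresponding orbit of $\mathcal C$.
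\end{enumerate}
\end{thm}

For the fact that $\mathcal D$ can be chosen to avoid the singular orbits, see also \cite[Proposition 2.1]{Zun24}. We will find cross-sections by the following easy case of the criterion of Schwartzman \cite{Sch57} and Fried \cite{Fri82}.

\begin{lemma} \label{lemma:average}
Let $G:M_{\mathcal C} \to \R/\Z$ be continuous. Suppose that for some $t_0>0$, we have $\Delta G>0$ along every orbit segment of duration $t_0$. Then $G$ is homotopic to a map that strictly increases along orbits.
\end{lemma}
\begin{proof}
Take $z \mapsto G(z)+\frac{1}{t_0}\int_0^{t_0} \Delta G(\phi^{[0,t]}(z))\,dt$. Its derivative along the flow is $\frac{1}{t_0}\Delta G(\phi^{[0,t_0]}(z))>0$.
\end{proof}

Finally we recall the uniqueness of pseudo-Anosov monodromies.

\begin{thm} \label{thm:unique}
Let $Y$ and $Y'$ be compact oriented $3$-manifolds whose interiors are the mapping tori of pseudo-Anosov homeomorphisms $f$ and $f'$ of connected punctured surfaces, with one-pronged singularities only at punctures. Let $u$ and $u'$ be the cohomology classes dual to the fibers. If there is a homeomorphism $h:Y \to Y'$ with $h^*u'=u$, then $f$ and $f'$ are topologically conjugate.
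\end{thm}

Indeed, $h$ identifies the fundamental groups of the fibers, their peripheral subgroups, and the outer automorphisms induced by $f$ and $f'$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM12}, $f$ is isotopic to a conjugate of $f'$. Isotopic pseudo-Anosov homeomorphisms are conjugate; see \cite[Expos\'e 12]{FLP79}, and \cite{Ber78} for the setting with punctures.

\section{Return maps near a horizontal surgery curve} \label{sec:returns}

In this section $\phi^t$ is a transitive pseudo-Anosov flow and $c:\R/\Z \to M$ is a regularly parametrized horizontal surgery curve. Let $A \subset M \setminus \sing(\phi^t)$ be a thin annulus transverse to the flow with $c$ in its interior. Fix $\tau \in (0,1)$ such that the flow box $\phi^{[-2\tau,2\tau]}(A)$ is embedded.

We give a point of $A$ the coordinates $(x,y)$ if it lies on the stable leaf of $A$ through $c(x)$ and on the unstable leaf of $A$ through $c(y)$. Thus stable leaves are vertical, unstable leaves are horizontal, and $c$ is the diagonal, whether it is positive or negative.

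Let $e^u(a)$ and $e^s(a)$ be the horizontal and vertical components of $\dot c(a)$. The leaves are tangent to continuous line fields, so in smooth charts on $A$, and uniformly in $a$,
\begin{equation} \label{eq:linear}
(a+x,a+y) = c(a)+x\,e^u(a)+y\,e^s(a)+o(|x|+|y|).
\end{equation}
A short horizontal or vertical segment \textbf{lifts} along the flow box to an unstable or stable arc of comparable length. The lift can be taken through any point close to $A$ that projects into the segment.

\subsection{Orbits that avoid the curve} \label{subsec:avoid}

Let $N_r$ be the open $r$-neighborhood of $c$ in $M$. In this subsection we use neither the steadiness nor the connectedness of $c$.

Let $U$ be an unstable arc. An \textbf{$r$-descendant} of $U$ of \textbf{age} $t \geq 0$ is an arc $\phi^t(U')$, where $U' \subset U$ is a subarc such that $\phi^{[0,t)}(U')$ misses $N_r$. A descendant of a descendant is again a descendant.

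\begin{lemma} \label{lemma:growth}
There are $D \geq 1$ and $\ell>0$, with $\overline{N}_{2\ell}$ disjoint from $\sing(\phi^t)$, such that the following holds for $0<r \leq \ell/D$. Every unstable arc of length at least $Dr$ has $r$-descendants of arbitrarily large age that have length $\ell$ and lie in $\overline{N}_{2\ell}$.
\end{lemma}
\begin{proof}
Fix an integer $k$ with $\lambda^{k\tau} \geq 2C^2(2k+2)$, and divide $[0,k\tau]$ into $k$ periods of duration $\tau$. Suppose $r,|U| \leq \ell$. If $\ell$ is small, then by uniform continuity $\phi^t(U)$ has small diameter for all $t \in [0,k\tau]$.

Suppose $\phi^t(U)$ meets $N_r$ at a time $t$ in one of the periods. Then it projects along the flow box to a horizontal segment. The points that visit $N_r$ during this period project to within $O(r)$ of $c$, hence into a subsegment of length $O(r)$. By \eqref{eq:hyp}, they come from a subarc of $U$ of length at most $C_1r$, for a constant $C_1 \geq 1$.

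Delete these subarcs from $U$. There are at most $k$ of them, so if $|U| \geq 2kC_1r$, then some remaining component has length at least $|U|/(2k+2)$. By \eqref{eq:hyp} and the choice of $k$, we obtain:
\begin{itemize}
\item[($*$)] If $2kC_1r \leq |U| \leq \ell$, then $U$ has an $r$-descendant of age $k\tau$ and of length at least $2C|U|$.
\end{itemize}

Set $D=2kC_1C$. Applying ($*$) repeatedly to subarcs of length $Dr$, we get a descendant $U$ of the given arc, of age as large as we like, with $|U| \geq Dr$. Flow $U$ until it first meets $\overline{N}_r$, which happens by (F2). Its length is then at least $|U|/C$. If the length is at least $\ell$, we pass to a subarc of length $\ell$ meeting $\overline{N}_r$ and are done. Otherwise ($*$) gives a descendant of length at least $2|U|$, and we repeat. The length doubles each time, so the process stops.
\end{proof}

\begin{lemma} \label{lemma:miss}
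For every unstable arc $U$ and stable arc $V$, some forward orbit segment from the interior of $U$ to the interior of $V$ misses $c$.
\end{lemma}
\begin{proof}
By (F1), the interior of $U$ contains subarcs $U_1,U_2,\dots$, no two of which meet a common orbit. By Lemma \ref{lemma:growth}, each $U_j$ has an $r_j$-descendant $U_j' \subset \overline{N}_{2\ell}$ of length $\ell$, for some $r_j>0$. After passing to a subsequence, the $U'_j$ converge to an unstable arc $U'$.

By (F2), for some $t$ the arc $U'$ crosses the interior of the compact immersed surface $W=\phi^{[-t,0]}(V)$ transversely. Hence so does $U_j'$ for all large $j$, and these intersection points lie on distinct orbits. Since $c$ is transverse to the stable foliation, $c \cap W$ is finite. So one of these orbits misses $c \cap W$, and it contains the required segment.
\end{proof}

\begin{prop} \label{prop:avoid}
There is $D>0$ such that the following holds for all small $r$. If $U$ is an unstable arc and $V$ is a stable arc, both of length at least $Dr$, then there are arbitrarily long forward orbit segments from $U$ to $V$ that miss $N_r$.

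If $E^u$ is not orientable over $M \setminus \sing(\phi^t)$, these segments can be chosen to carry a given orientation of $E^u|_U$ to a given orientation of $E^u|_V$.
\end{prop}
\begin{proof}
Choose $D$ and $\ell$ so that Lemma \ref{lemma:growth} holds for the flow and for its reverse. Suppose the first statement fails. Then there are $r_j \to 0$, arcs $U_j,V_j$ of length at least $Dr_j$, and times $t_j$, such that every orbit segment from $U_j$ to $V_j$ of duration at least $t_j$ meets $N_{r_j}$.

Let $U_j'$ be a descendant of $U_j$ of age at least $t_j$ given by Lemma \ref{lemma:growth}. Let $V'_j$ be such a descendant of $V_j$ for the reverse flow. Along a subsequence these converge to arcs $U'$ and $V'$. Lemma \ref{lemma:miss} gives an orbit segment from the interior of $U'$ to the interior of $V'$ at positive distance from $c$. By transversality, for large $j$ a nearby segment runs from $U_j'$ to $V_j'$ and misses $N_{r_j}$. Extending it to $U_j$ and $V_j$ gives a contradiction.

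For the second statement, take the orientation double cover of $E^u$, branched along the orbits with an odd number of prongs. It is connected, and the lifted flow is pseudo-Anosov and is transitive by (F3). Apply the first statement to the preimage of $c$ and to the lifts of $U$ and $V$ specified by the given orientations.
\end{proof}

\subsection{Crossings}

Consider the triples $\chi=(a,b,t)$ with $t \in \R$ and $\phi^t(c(a))=c(b)$. Those with $t>0$ are called \textbf{crossings}. Define $\mu_\chi,\nu_\chi>0$ by
\[
d\phi^t(e^u(a))=\pm\mu_\chi\, e^u(b), \qquad d\phi^t(e^s(a))=\pm\nu_\chi\, e^s(b) \qquad \text{modulo $T\phi$.}
\]
These numbers are multiplicative under concatenation of triples. By \eqref{eq:linear}, the holonomy of the flow from $A$ near $(a,a)$ to $A$ near $(b,b)$ is a product map whose factors have derivatives $\pm\mu_\chi$ and $\pm\nu_\chi$ at $a$.

For a crossing, both $\mu_\chi^{-1}$ and $\nu_\chi$ are $O(\lambda^{-t})$, and steadiness says that $\nu_\chi<\mu_\chi$. In particular the holonomy takes $c$ to a curve transverse to $c$ at $c(b)$. So crossings are isolated, and only finitely many have time below any given bound.

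The next lemma assigns sizes to squares centered on $c$ so that, at every crossing, the image of the earlier square is wider and shorter than the later square.

\begin{lemma} \label{lemma:weights}
There are $\rho<1$ and a bounded function $w:\R/\Z \to [1,\infty)$ such that every crossing $\chi=(a,b,t)$ satisfies
\[
w(b)<\rho\,\mu_\chi w(a), \qquad \nu_\chi w(a)<\rho\, w(b).
\]
\end{lemma}
\begin{proof}
Choose $\theta \in (1,\sqrt\lambda)$ so that $\theta^{t}\nu_\chi \leq \theta^{-t}\mu_\chi$ for all crossings. This is automatic for large $t$, and it holds for the finitely many other crossings once $\theta$ is close to $1$.

For any triple, put $\|\chi\|=\max(\theta^{-t}\mu_\chi,\theta^t\nu_\chi)$. This quantity is submultiplicative and bounded away from $0$. Let $w(a)$ be the supremum of $\|\chi\|^{-1}$ over all triples starting at $a$, including $(a,a,0)$. By submultiplicativity, $w(b) \leq \|\chi\|\,w(a)$ for every triple $\chi=(a,b,t)$.

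Applied to a crossing and to its reverse, this gives $w(b) \leq \theta^{-t}\mu_\chi w(a)$ and $w(a) \leq \theta^{-t}\nu_\chi^{-1}w(b)$. Since $t>\tau$, we can take $\rho=\theta^{-\tau}$.
\end{proof}

\subsection{Necklaces}

Let $\Theta_i$, $i \in \Z/m$, be disjoint closed intervals in $\R/\Z$ in cyclic order. Write $[\Theta_i,\Theta_j]$ for the interval from the start of $\Theta_i$ to the end of $\Theta_j$, and set
\[
K_i=[\Theta_{i-1},\Theta_{i+1}], \qquad Q=\bigcup_i\, [\Theta_i,\Theta_{i+1}]^2.
\]

\begin{defn}
If the $K_i$ are short enough that each $K_i^2$ lies in $A$, we call the annulus $Q$ a \textbf{necklace}. A \textbf{branch at $\Theta_i$} is a map
\[
g: I \times K_i \to K_i \times J,
\]
where $I,J \subset \Theta_i$ are closed intervals, such that
\begin{itemize}
\item $g$ is a product of two increasing homeomorphisms, and
\item $g$ is a restriction of the \emph{first} return map of the flow to $Q$, with continuous return time.
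\end{itemize}
\end{defn}

\begin{prop} \label{prop:necklace}
Every neighborhood of $c$ in $A$ contains a necklace with the following property. For every $i$ and all intervals $I_0,J_0 \subset \Theta_i$ of length $|\Theta_i|/7$, there are branches at $\Theta_i$ with $I \subset I_0$, $J \subset J_0$, and arbitrarily large return time.
\end{prop}
\begin{proof}
Fix $\rho$ and $w$ as in Lemma \ref{lemma:weights}, and $\kappa \in (0,1)$ with $\rho(1+3\kappa)<1$. We use three more parameters $R,T,\delta$, chosen in this order, with $R$ and $T$ large and $\delta$ small. The constants in $O(\delta)$ do not depend on them.

For each of the finitely many endpoints $a$ of crossings of time at most $T$, call the interval $(a-w(a)\delta,a+w(a)\delta)$ a \textbf{gap}. Let $\{\Theta_i\}$ be a maximal family of disjoint closed intervals of length $\kappa\delta$ that miss the gaps. Then each $[\Theta_i,\Theta_{i+1}]$ either has length at most $3\kappa\delta$ or lies within $2\kappa\delta$ of a gap. In particular $|K_i|=O(\delta)$, and $Q$ lies within $O(\delta)$ of $c$.

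\begin{claim} \label{claim:short}
For small $\delta$, if $z$ and $z'=\phi^t(z)$ lie in $Q$ and $0<t\leq T$, then the first coordinate of $z$ and the second coordinate of $z'$ lie in gaps.
\end{claim}
\begin{proof}
By compactness, for small $\delta$ the triple $(z,z',t)$ is as close as we like to a crossing from $a$ to $b$ of time at most $T$. Write
\[
z=(a,a)+w(a)\delta\,(x,y), \qquad z'=(b,b)+w(b)\delta\,(x',y').
\]
The holonomy of the crossing takes $z$ to $z'$. So Lemma \ref{lemma:weights} gives $|x| \leq \rho|x'|$ and $|y'| \leq \rho|y|$. The shape of $Q$ gives
\[
|x'| \leq \max(1,|y'|)+3\kappa, \qquad |y| \leq \max(1,|x|)+3\kappa.
\]
Hence $s=\max(|x|,|y'|)$ satisfies $s \leq \rho(\max(1,s)+3\kappa)$. By the choice of $\kappa$, this forces $s<1$.
\end{proof}

Now let $I_0,J_0 \subset \Theta_i$ be given. Take the middle halves of a horizontal and of a vertical segment across $I_0 \times J_0$, and lift them to arcs $U$ and $V$ meeting $A$. By \eqref{eq:linear}, their lengths are at least a fixed multiple of $\delta$. So if $T$ is large in terms of $R$, the arcs $\phi^{T-2}(U)$ and $\phi^{-(T-2)}(V)$ have length at least $DR\delta$.

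Apply Proposition \ref{prop:avoid} to these arcs with $r=R\delta$. We get points $z_0$ and $z_1=\phi^{t_1}(z_0)$ on the two middle halves, with $t_1$ arbitrarily large, such that
\begin{equation} \label{eq:far}
\phi^t(z_0) \notin N_{R\delta} \quad \text{for $T-1 \leq t \leq t_1-T+1$.}
\end{equation}
We can assume that the holonomy from $z_0$ to $z_1$ preserves the horizontal orientation. This is automatic if $E^u$ is orientable, and is part of Proposition \ref{prop:avoid} otherwise. Since $M$ is oriented, the vertical orientation is then preserved too.

We thicken this orbit segment to a branch. Lift the horizontal segment of $K_i^2$ through $z_1$ to an unstable arc $H$ through $z_1$. For large $t_1$, the arc $\phi^{-t_1}(H)$ projects to a horizontal segment through $z_0$ over an interval $I \subset I_0$. Lift each segment $\{x\} \times K_i$, $x \in I$, to a stable arc meeting $\phi^{-t_1}(H)$. The map $\phi^{t_1}$ takes these arcs to very short stable arcs meeting $H$.

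Projecting to $A$, we get a return map $g:I \times K_i \to A$ with return time $t_1+O(\delta)$. Visits to $A$ are more than $\tau$ apart, so the return time is continuous and $g$ is a smooth embedding. It preserves both foliations and their orientations. So it is a product of increasing homeomorphisms onto $K_i \times J$, where $J \subset J_0$ for large $t_1$.

It remains to see that $g$ is a first return to $Q$. Let $\hat z$ lie on one of the stable arcs above. For $0 \leq t \leq t_1$, the point $\phi^t(\hat z)$ is joined to $\phi^t(z_0)$ by a stable arc and an unstable arc, both of length $O(\delta)$ by \eqref{eq:hyp}. So for large $R$, \eqref{eq:far} shows that $\phi^t(\hat z) \notin Q$ for $T-1 \leq t \leq t_1-T+1$. Finally, $I$ and $J$ miss the gaps. So Claim \ref{claim:short} excludes any other visit to $Q$ within time $T$ after a point $z \in I \times K_i$, or within time $T$ before $g(z)$.
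\end{proof}

\section{Almost equivalence} \label{sec:almostequiv}

In this section we prove Theorem \ref{thm:main}. Let $\mathcal D$ be as in Theorem \ref{thm:fried}(1). It meets the annulus of Construction \ref{constr:surgery} in finitely many points. After replacing $c$ with a nearby leaf, which does not change the surgered flow, we can assume that $\mathcal D$ misses $c$. Fix a necklace $Q$ as in Proposition \ref{prop:necklace} that misses $\mathcal D$.

\subsection{Building the surfaces} \label{subsec:surfaces}

Divide each $\Theta_i$ into seven equal parts. Using the first, third, fifth and seventh, choose two branches
\[
g_i^\pm: I_i^\pm \times K_i \to K_i \times J_i^\pm \qquad \text{with} \qquad J_i^-<I_i^+<J_i^+<I_i^-.
\]
There are periodic points as follows.
\[
\begin{array}{lll}
\text{point} & \text{image under $g_i^\pm$} \quad & \text{closed orbit} \\[3pt]
p_i^\pm \in I_i^\pm \times J_i^\pm & p_i^\pm & \gamma_i^\pm \\[3pt]
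q_i^\pm \in I_i^\pm \times J_{i\pm1}^\pm \quad & q_{i\mp1}^\pm & \omega^\pm \\[3pt]
b_i^\pm \in I_i^\pm \times J_i^\mp & b_i^\mp & \beta_i
\end{array}
\]
Indeed, along each of these cycles of branches, the vertical factors compose to a map of an interval into itself, and so do the inverses of the horizontal factors. Both maps have fixed points.

Since branches are first returns, these closed orbits are distinct and meet $Q$ only in the listed points. The points $p_i^+,q_i^+$ lie above $c$, and the points $p_i^-,q_i^-,b_i^\pm$ lie below $c$. See Figure \ref{fig:zigzag}.

Fix a smooth line field $L$ on $A$, transverse to both foliations, whose leaves are graphs of decreasing functions. We call a smooth decreasing arc \textbf{steep} if its tangent lines lie strictly between $L$ and the vertical, and \textbf{shallow} if they lie strictly between $L$ and the horizontal. A short steep arc meets a short shallow arc at most once, since it crosses in the same direction at every common point.

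\begin{lemma} \label{lemma:arcs}
If the return times of the branches are large enough, then $p_i^\pm$ is joined to each of $q_i^\pm$ and $b_i^\pm$ by a steep arc whose image under $g_i^\pm$ is shallow.
\end{lemma}
\begin{proof}
Write $g=g_i^\pm$ and $p=p_i^\pm$, and let $q$ be $q_i^\pm$ or $b_i^\pm$. By the table, either $q$ is higher than $p$ and $g(q)$ is to the left of $p$, or $q$ is lower and $g(q)$ is to the right. Since $g$ fixes $p$ and has increasing factors, $q$ lies to the upper left or to the lower right of $p$.

Let $B$ be the rectangle with opposite corners $p$ and $q$. As the return times grow, the height of $B$ and the width of $g(B)$ stay bounded below. The width of $B$ and the height of $g(B)$ tend to $0$, and $g^*L$ tends to the vertical. So the leaf of $L$ from $p$ leaves $B$ through a vertical side, while the leaf of $g^*L$ from $p$ leaves through a horizontal side.

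Interpolate linearly from $L$ to $g^*L$. By the intermediate value theorem, some line field strictly between them has a leaf from $p$ to $q$. This is the required arc.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05, font=\small]
\clip (-3.7,-3.6) rectangle (4.1,3.4);
\filldraw[fill=black!7] (-5,-4.6)--(-5.08,-2.12)--(-2.6,-2.2)--(-2.68,.28)--(-.2,.2)--(-.28,2.68)--(2.2,2.6)--(2.12,5.08)--(5.4,4.2)--(5.48,1.72)--(3,1.8)--(3.08,-.68)--(.6,-.6)--(.68,-3.08)--(-1.8,-3)--(-1.72,-5.48)--cycle;
\foreach \s in {-2.4,0,2.4}
  {\filldraw[fill=black!25,shift={(\s,\s)}] (-.2,.2)--(-.12,-.52)--(.6,-.6)--(.52,.12)--cycle;}
\draw[red,thick] (-4,-4)--(4,4);
\node[red] at (1.15,1.45) {$c$};
\node at (-1.8,-.6) {$Z$};
\node at (.25,-.27) {$Z_i$};
\node[above left] at (-.2,.2) {$p_i^+$};
\node[above left] at (-.28,2.68) {$q_i^+$};
\node[above left] at (-2.68,.28) {$q_{i-1}^+$};
\node[below right] at (.6,-.6) {$p_i^-$};
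\node[right] at (.68,-3.08) {$q_i^-$};
\node[below right] at (3.08,-.68) {$q_{i+1}^-$};
\node[below] at (-.15,-.52) {$b_i^+$};
\node[right] at (.52,.12) {$b_i^-$};
\end{tikzpicture}
\caption{The annulus $Z$ and the quadrilaterals $Z_i$. The flow carries each steep side at $p_i^\pm$ to the adjacent shallow side of the same region at $p_i^\pm$.}
\label{fig:zigzag}
\end{figure}

Fix such branches and arcs. Each steep arc sweeps out a \textbf{band} as it flows to its shallow image. A band meets $Q$ only in its two ends, and bands over disjoint arcs are disjoint, because branches are first returns.

The steep arcs from $p_i^+$ to $q_i^+$ and the shallow arcs from $q_i^+$ to $p_{i+1}^+$ form a zigzag $\zeta^+ \subset Q$ that runs once around $A$ above $c$. It is a simple closed curve. Indeed, its steep arcs lie in disjoint vertical strips, its shallow arcs lie in disjoint horizontal strips, and a steep arc can reach only the two shallow arcs with which it shares an endpoint. Likewise the points $p_i^-,q_i^-$ span a simple zigzag $\zeta^-$ below $c$. Let $Z \subset Q$ be the annulus between $\zeta^+$ and $\zeta^-$.

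The remaining arcs bound quadrilaterals $Z_i$ with vertices $p_i^+,b_i^+,p_i^-,b_i^-$. Each $Z_i$ lies in the rectangle with upper left corner $p_i^+$ and lower right corner $p_i^-$. This rectangle meets $c$. It meets $\zeta^\pm$ only at $p_i^\pm$, because $\zeta^+$ leaves each $p_j^+$ to the upper left and $\zeta^-$ leaves each $p_j^-$ to the lower right. Hence
\begin{equation} \label{eq:inside}
Z_i \subset Z.
\end{equation}

Let $\mathcal C$ consist of $\mathcal D$ and the orbits $\gamma_i^\pm,\omega^\pm,\beta_i$, and let $X=M_{\mathcal C}$. Let $T_i \subset \partial X$ be the torus over $\gamma_i^+$. The union of $Z$ and the bands over its steep sides gives a properly embedded, piecewise smooth surface $P \subset X$. In the same way, $Z_i$ and the bands over its steep sides give a properly embedded surface $P_i \subset X$.

\begin{lemma} \label{lemma:surfaces}
\leavevmode
\begin{enumerate}
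\item The surface $P$ is planar, and each $P_i$ is a pair of pants.
\item The part of $P$ above $c$ is bounded by $c$, one circle $s_i$ on each $T_i$, and one circle on the torus over $\omega^+$.
\item The intersection number of $P_i$ with $s_j$ is $\pm1$ if $i=j$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of $P$ above $c$ is an annulus with $m$ bands attached, so its Euler characteristic is $-m$. Its boundary consists of $c$ and at least one circle on each of $m+1$ tori. It must therefore be a sphere with exactly $m+2$ holes. The part below $c$ is the same, with additional holes at the points $b_i^\pm$. Similarly, $P_i$ has Euler characteristic $-1$ and has boundary on three tori. This proves (1) and (2).

The stable and unstable half-leaves of $\gamma_i^+$ trace four closed orbits on $T_i$. These cut $T_i$ into four annuli, one for each quadrant at $p_i^+$. The curve $s_i$ consists of an orbit segment in the upper left annulus, together with the arc of directions at $p_i^+$ that point into $Z$. By \eqref{eq:inside} this arc passes through the lower right quadrant, so it crosses each of the four closed orbits once. Meanwhile $P_i \cap T_i$ is a core curve of the lower right annulus, and $P_i$ misses $T_j$ for $j \neq i$. This proves (3).
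\end{proof}

\subsection{Undoing the twist}

Choose the twist $\sigma$ of Construction \ref{constr:surgery} with support in a thin annulus around $c$ that lies in the interior of $Z$ and misses $\mathcal C$. Let $\psi^t=\phi^t_{\frac1n}(c)$ be the resulting flow. The orbits in $\mathcal C$ are closed orbits of $\psi^t$, and the two flows agree near them. The blow-up $X'$ of $\psi^t$ along $\mathcal C$ is obtained by regluing $X \cut P$ using $\sigma$, extended to $P$ by the identity.

Let $Y$ and $Y'$ be the Dehn fillings of $X$ and $X'$ along the curves $s_1,\dots,s_m$. Let $\widehat P$ be $P$ capped off with meridian discs along these curves. Then $Y$ and $Y'$ are obtained by regluing $Y \cut \widehat P$ using the identity and $\sigma$, respectively.

By Lemma \ref{lemma:surfaces}(2), the curve $c$ is boundary parallel in $\widehat P$. So $\sigma$ is isotopic to the identity of $\widehat P$, through an isotopy that rotates one boundary circle. Run this isotopy across a collar of the positive copy of $\widehat P$ in $Y \cut \widehat P$. The result is a self-homeomorphism of $Y \cut \widehat P$ that is homotopic to the identity, equals $\sigma$ on the positive copy, and fixes the negative copy. It descends to a homeomorphism
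\[
h:Y \to Y'
\]
with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item The map $h$ takes $\widehat P$ to $\widehat P$ and preserves its coorientation.
\item For $\xi' \in H^1(Y';\Z)$, the classes $\xi'$ and $h^*\xi'$ have the same pullback to $Y \cut \widehat P$, hence to $X \cut P$.
\end{enumerate}

\subsection{Building the cross-sections}

\begin{prop} \label{prop:sections}
There are primitive classes $u \in H^1(Y;\Z)$ and $u' \in H^1(Y';\Z)$, with $h^*u'=u$, whose restrictions to $X$ and $X'$ are dual to connected cross-sections of $\phi^t$ and $\psi^t$, respectively.
\end{prop}
\begin{proof}
For a cooriented properly embedded surface $S$, let $F_S$ be a map to $\R/\Z$ that winds once across a bicollar of $S$ and is constant elsewhere. Along a path that crosses $S$ finitely often, $\Delta F_S$ is within $2$ of the signed number of crossings. We coorient $P$ so that the flow crosses $Z$ positively.

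Compose the projection $X \to M_{\mathcal D}$ with a map defining a cross-section of $M_{\mathcal D}$, to get $F_0:X \to \R/\Z$. By compactness, there is $\epsilon>0$ such that $\Delta F_0 \geq \epsilon t-1$ along every orbit segment of $\phi^t$ of duration $t$. By Lemma \ref{lemma:surfaces}(3), there are integers $a_i$ for which
\[
F=F_0+\sum_i a_iF_{P_i}
\]
has degree zero on every $s_i$. So the class of $F$ extends to a class $\xi \in H^1(Y;\Z)$. Define $\xi'$ by $h^*\xi'=\xi$, and let $F':X' \to \R/\Z$ represent the restriction of $\xi'$.

The two flows agree on $X \setminus P=X' \setminus P$. We claim that there is an integer $k>0$ such that
\begin{equation} \label{eq:offP}
\Delta F \geq \epsilon t-k \quad \text{and} \quad \Delta F' \geq \epsilon t-k
\end{equation}
along every orbit segment of duration $t$ whose interior misses $P$.

By continuity, it suffices to consider segments disjoint from $P \cup \partial X$ whose $\phi^t$-orbits miss the curves $\partial Z_i$, since these are dense. Such a segment misses the bands of $P_i$, and it misses $Z_i$ by \eqref{eq:inside}. So $|\Delta F_{P_i}| \leq 2$, which gives the first inequality. By (H2), the map $F'-F$ lifts to a real function on the compact manifold $X \cut P$. This function is bounded, which gives the second inequality.

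Now take an orbit of $\phi^t$ in the interior of $X$ that misses $\partial Z$. It meets $P$ only by crossing $Z$ positively. If a segment of it has duration $t$ and crosses $Z$ exactly $N$ times in its interior, then \eqref{eq:offP} gives
\[
\Delta(F+kF_P) \geq \epsilon t-k(N+1)+k(N-2)=\epsilon t-3k.
\]
These orbits are dense, so $\Delta(F+kF_P) \geq \epsilon t-3k$ along all orbit segments in $X$. The same computation applies to $F'+kF_P$ and $\psi^t$ on $X'$.

By Lemma \ref{lemma:average}, the classes $\xi+k[\widehat P]$ and $\xi'+k[\widehat P]$ are represented on $X$ and $X'$ by maps that strictly increase along orbits. By (H1), these classes correspond under $h$. Let $u$ and $u'$ be the primitive classes of which they are positive multiples. Lifting through a finite cover of $\R/\Z$, we get increasing maps for $u$ and $u'$ as well. The restrictions of $u$ and $u'$ remain primitive, since $H_1(X) \to H_1(Y)$ and $H_1(X') \to H_1(Y')$ are onto. So the level sets are connected.
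\end{proof}

\subsection{Comparing the return maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma \subset X$ be the cross-section from Proposition \ref{prop:sections}. Since $u(s_i)=0$, each circle of $\Sigma \cap T_i$ is parallel to $s_i$. In particular it meets both stable half-leaves of $\gamma_i^+$.

Collapse each of these circles to a point, and delete the other boundary circles of $\Sigma$. The first return map induces a homeomorphism $f$ of the resulting punctured surface. By Theorem \ref{thm:fried}(2), $f$ is pseudo-Anosov and none of the collapsed points is one-pronged. The mapping torus of $f$ is the interior of $Y$, with fiber dual to $u$. Removing the $m$ cores of the filling from the suspension flow of $f$ gives the restriction of $\phi^t$ to $M \setminus \mathcal C$, up to reparametrization. So $\phi^t$ is almost equivalent to the suspension flow of $f$.

Since $\psi^t$ is pseudo-Anosov, the same reasoning applies to it. Thus $\psi^t$ is almost equivalent to the suspension flow of a pseudo-Anosov map $f'$, with one-pronged singularities only at punctures, whose mapping torus is the interior of $Y'$ with fiber dual to $u'$.

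We have $h^*u'=u$, so $f$ and $f'$ are conjugate by Theorem \ref{thm:unique}. Identify their suspension flows and remove the cores of both fillings. What remains is the complement of finitely many closed orbits of $\phi^t$, and also the complement of finitely many closed orbits of $\psi^t$.
\end{proof}

\section{Discussion and further questions} \label{sec:questions}

\subsection{The role of the hypotheses}

Outside Construction \ref{constr:surgery}, steadiness is used only to establish Claim \ref{claim:short}. Transitivity is used in Section \ref{subsec:avoid} and to find $\mathcal D$. The sign of $n$ and the shape of $\sigma$ matter only because they make $\psi^t$ pseudo-Anosov. Once $Z$ and $\mathcal C$ are fixed, the argument applies to every diffeomorphism supported in a thin enough annulus around $c$ for which the reglued flow is pseudo-Anosov.

\subsection{The number of orbits}

The almost equivalence above removes at most $\#\mathcal D+4m+2$ closed orbits from each flow, where $m$ is the number of squares in the necklace. This bound does not depend on $n$. We have no estimate for $m$, since Proposition \ref{prop:avoid} is proved by compactness. For the twists of torus automorphisms studied in \cite{DS19}, three orbits suffice.

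\begin{quest}
Is there a bound, independent of $\phi^t$ and $c$, on the number of closed orbits that must be removed in Theorem \ref{thm:main}?
\end{quest}

\end{document}
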